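\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\bn}{\overline\nabla}

\begin{document}

\title[A short proof of compactness of HSL]{A short proof of compactness for Hamiltonian stationary Lagrangian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the compactness theorem of Chen and Ma for Hamiltonian stationary Lagrangian immersions of bounded volume and total extrinsic curvature in a compact symplectic manifold. The only elliptic theory it uses is the interior Schauder theory for scalar linear equations of second order. It needs no Darboux charts, no fourth order regularity theory and no removable singularity theorem.
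\end{abstract}

\maketitle

\section{Introduction}
Throughout this paper $(M,\omega)$ is a compact symplectic manifold of dimension $2n$, equipped with a compatible almost complex structure $J$ and the metric $h=\omega(\cdot,J\cdot)$. Following Oh \cite{Oh1,Oh2}, one calls a Lagrangian immersion Hamiltonian stationary (HSL) when the first variation of its volume vanishes along every Hamiltonian vector field. Minimal Lagrangians have this property, as do products of round circles in $\mathbb C^n$. By a theorem of Joyce, Lee and Schoen \cite{JLS}, every $M$ contains compact examples.

Chen and Warren \cite{CW2} proved compactness for HSL immersions in $\mathbb C^n$ under bounds on the volume and on the $L^n$ norm of the second fundamental form. Chen and Ma treated surfaces in K\"ahler surfaces by conformal methods \cite{CM1}, and then extended the result of \cite{CW2} to every $M$ \cite{CM2}. More recent compactness theorems concern currents with single-valued phase in Ricci-flat K\"ahler manifolds \cite{Ding} and surfaces with free boundary \cite{GWZ}. We know of no second proof of the theorem in \cite{CM2}.

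\vspace{.2cm}

Our purpose is to give a simpler proof of that theorem, which reads as follows.

\begin{thm}[Chen--Ma {\cite[Theorem 1.1]{CM2}}]\label{main}
Let $\iota_k:N_k\to M$ be HSL immersions of compact connected manifolds, with images $L_k$ and second fundamental forms $A_k$. Suppose that, for some constants $C_V$ and $C_A$,
\begin{equation}\label{bounds}
\Vol(L_k)\le C_V,\qquad \|A_k\|_{L^n}\le C_A\qquad\text{for all }k.
\end{equation}
After passing to a subsequence, either $(L_k)$ converges to a point, or there are a finite set $S\subset M$ and a proper HSL immersion $\iota:N\to M\setminus S$, with nonempty image $L$, such that:
\begin{itemize}
\item[(i)] $(L_k)$ converges to $L$ smoothly locally graphically on $M\setminus S$;
\item[(ii)] $\Vol(L_k)\to\Vol(L)$;
\item[(iii)] $\iota$ defines a Lagrangian integral varifold in $M$ whose weight $\mu_L$ has support $\overline L$, and this varifold has a generalized mean curvature $\vec H\in L^n(\mu_L)$ with
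\begin{equation}\label{limitHSL}
\int_M h(J\nabla^Mf,\vec H)\,d\mu_L=0\qquad\text{for all }f\in C^\infty(M);
\end{equation}
\item[(iv)] $\overline L$ is connected.
\end{itemize}
\end{thm}

The proof in \cite{CM2} writes $L_k$ as a gradient graph in the Darboux charts of \cite{JLS}, and estimates the potential by the theory of fourth order equations in double divergence form from \cite{BCW}. To pass across $S$ it invokes the volume growth estimate and the extension theorem of \cite[Section 4]{CW2}. We replace all of these by two observations.

The first is that no potential is needed. Locally the mean curvature one form is $\alpha=d\theta-\beta$, where $\theta$ is a Lagrangian angle and $\beta$ depends only on the position and the tangent plane. An HSL immersion with mean curvature vector $H$ therefore satisfies
\begin{equation}\label{pair}
d^*d\theta=d^*\beta,\qquad H=J(d\theta-\beta)^\sharp .
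\end{equation}
Embed $M$ in a Euclidean space and write the immersion as the ordinary graph of a map $w$. Then \eqref{pair} can be read as a pair of linear equations, for $\theta$ and for the components of $w$, with coefficients that involve no second derivatives of $w$. The first makes $\theta$ as regular as $w$, and the second gives $w$ one more derivative than $\theta$.

The second is that no singularity has to be removed. For $n\ge2$, one integration over $N_k$ shows that $L_k$ has volume at most $C\rho$ in any ball of radius $\rho$. This crude bound prevents volume and mean curvature from concentrating at $S$. Hence (ii) and (iii) follow by taking limits of identities that already hold on $L_k$.

The individual ingredients have a history. The identity $\alpha=d\theta$ in $\mathbb C^n$ is in Harvey--Lawson \cite{HL}, and correction terms for a non-parallel $J$ appear in \cite[Appendix A]{SW} and \cite{SmW}. The local angle on a general $M$ and the first equation in \eqref{pair} are in the work of Bhattacharya, Orriols and Skorobogatova on partial regularity \cite[Section 3]{BOS}. They couple it with a fully nonlinear equation for the potential, as Chen and Warren \cite{CW1,CW2} do in $\mathbb C^n$. For surfaces, an equation for the immersion itself is coupled with a first order system for $\alpha$ in \cite{CM1}. Our point selection argument and our choice of $S$ follow Choi and Schoen \cite{CS}, and our treatment of graphs and their limits follows Langer \cite{Langer} and Breuning \cite{B}. What we add is that the two observations above suffice for Theorem \ref{main}. No result of these papers is assumed. Besides textbook facts we quote only the Schauder estimates and Nash's embedding theorem, which \cite{CM2} also uses.

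\vspace{.2cm}

Section \ref{background} contains the definitions and, with proofs, the standard facts on immersions that we need. Section \ref{linear} states the Schauder estimates. In section \ref{local} we derive \eqref{pair}, the higher order estimates and $\epsilon$-regularity. Section \ref{proof} completes the proof of Theorem \ref{main}.

All manifolds are smooth and without boundary. By Nash's theorem \cite{Nash}, $(M,h)$ has a smooth isometric embedding in some $\R^K$, which we fix. Unless stated otherwise, constants depend only on $(M,\omega,h)$ and this embedding. Open balls in $\R^n$ and $\R^K$ are written $B_s(y)$ and $B^K_s(p)$, and $B_s=B_s(0)$. Repeated coordinate indices are summed.

\section{Background}\label{background}

\subsection{Hamiltonian stationary Lagrangian immersions}
Let $\iota:N\to M$ be an immersion of an $n$-manifold, with image $L$. We identify tangent vectors of $N$ with their images in $\R^K$. The induced metric gives a distance $d_N$, balls $B^N_r(x)$ and a measure $dV$, and $\Vol(L)=\int_NdV$. We write $A$ and $H=\operatorname{tr}A$ for the second fundamental form and mean curvature of $N$ in $M$, and $\tilde A$, $\tilde H$ for those of $N$ in $\R^K$. If $A^M$ is the second fundamental form of $M$ in $\R^K$, then
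\begin{equation}\label{Atilde}
\tilde A=A+A^M|_{TN},\qquad |A|\le|\tilde A|\le|A|+C .
\end{equation}

Suppose $\Vol(L)<\infty$. By the area formula, the push-forward of $dV$ under $x\mapsto(\iota(x),T_xN)$ is an integral varifold in $M$. Its weight is $\mu_L=\iota_*dV$, which has support $\overline L$. A vector field $\vec H\in L^1(\mu_L)$ is its generalized mean curvature if
\[
\int_N\operatorname{div}_NX\,dV=-\int_Mh(X,\vec H)\,d\mu_L
\]
for all smooth vector fields $X$ on $M$.

Now let $\iota$ be Lagrangian, that is, $\iota^*\omega=0$. Then $J$ maps $TN$ isometrically onto the normal bundle of $N$ in $M$. So the mean curvature one form $\alpha(X)=h(JX,H)$ satisfies $H=J\alpha^\sharp$. A proper Lagrangian immersion into an open set $U\subset M$ is HSL if
\begin{equation}\label{HSL}
\int_Nh(J\nabla^Mf,H)\,dV=0\qquad\text{for all }f\in C_c^\infty(U).
\end{equation}
The test functions live on $M$, so one has to check that different sheets cannot cancel. This is known \cite[Section 2]{CW2}, \cite[Section 2]{CM2}. The proof below uses points of least multiplicity, which serve another purpose in \cite{CW2}.

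\begin{lem}\label{coclosed}
If $N$ is compact and $\iota:N\to M$ is HSL, then $d^*\alpha=0$.
\end{lem}

\begin{proof}
Since $H=J\alpha^\sharp$, \eqref{HSL} says that $\int_N(f\circ\iota)\,d^*\alpha\,dV=0$ for all $f\in C^\infty(M)$. Suppose that $W=\{d^*\alpha\ne0\}$ is nonempty. Choose $x_1\in W$ so that the fiber $\{x_1,\dots,x_m\}$ over $q=\iota(x_1)$ has the fewest points. Take disjoint open neighborhoods $E_i$ of the $x_i$ on which $\iota$ is an embedding, with $E_1\subset W$. Take an open neighborhood $U$ of $q$ with $\iota^{-1}(U)\subset\bigcup_iE_i$.

A point of $\iota(E_1)\cap U$ has at least $m$ preimages, and at most one in each $E_i$, so it lies in every $\iota(E_i)$. The $n$-dimensional submanifolds $\iota(E_i)$ therefore coincide near $q$, and $d^*\alpha(x_i)=d^*\alpha(x_1)\neq0$ for all $i$. A bump function $f\ge0$ with $f(q)>0$ and small support now gives a nonzero integral, a contradiction.
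\end{proof}

\subsection{Graph charts with estimates}
A \emph{graph chart of scale $r$ at $x\in N$} is a diffeomorphism $\phi$ from $B_1$ onto an open subset of $N$ such that $\phi(0)=x$ and
\begin{equation}\label{chart}
\iota(\phi(y))=\iota(x)+rR\big(y,w(y)\big).
\end{equation}
Here $R\in O(K)$, and $w:B_1\to\R^{K-n}$ is $1$-Lipschitz with $w(0)=0$ and $Dw(0)=0$. In such a chart
\begin{gather}
r|y-z|\le d_N(\phi(y),\phi(z))\le2r|y-z|,\qquad dV\ge r^n\,dy,\label{bilip}\\
B^N_{rs}(\phi(y))\subset\phi(B_s(y))\qquad\text{if }|y|+s<1.\label{inclusion}
\end{gather}
The inclusion holds because a path leaving $\phi(B_s(y))$ must meet $\phi(\partial B_s(y))$.

The vectors $v_i=r^{-1}\partial_i(\iota\circ\phi)$ span the tangent plane. They are annihilated by the linear map $\Lambda:\R^K\to\R^{K-n}$ defined by $\Lambda R(a,b)=b-Dw(y)\,a$. Applying $\Lambda$ to $\partial_i\partial_j(\iota\circ\phi)$, whose normal part is $r^2\tilde A(v_i,v_j)$, gives
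\begin{equation}\label{hessian}
\partial_i\partial_jw=r\Lambda\tilde A(v_i,v_j).
\end{equation}
In particular
\begin{equation}\label{hessbound}
|D^2w|\le Cr\,|\tilde A|\circ\phi,\qquad|D^2w(0)|=r|\tilde A(x)|.
\end{equation}

\begin{lem}\label{graph}
Let $N$ be compact, and suppose that
\begin{equation}\label{scale}
|\tilde A|\le\frac1{8r}\qquad\text{on }B^N_{2r}(x).
\end{equation}
Then there is a graph chart of scale $r$ at $x$.
\end{lem}

\begin{proof}
Let $P$ be the orthogonal projection of $\R^K$ onto $T_xN\cong\R^n$, and let $\Pi=P\circ(\iota-\iota(x))$. A parallel unit field along a unit speed curve in $N$ has Euclidean derivative of length at most $|\tilde A|$. Hence every unit tangent vector $e$ at a point of $B^N_{2r}(x)$ satisfies $|e-Pe|\le1/4$ and $|Pe|\ge3/4$. In particular $d\Pi$ is invertible on this ball.

For $y\in B_1$ solve $\gamma'=(d\Pi)^{-1}(ry)$ with $\gamma(0)=x$. The speed is at most $4r/3$, so up to time $1$ the solution exists and stays in a compact subset of $B^N_{2r}(x)$. The map $\phi(y)=\gamma(1)$ is smooth and $\Pi(\phi(y))=ry$. It is therefore a diffeomorphism onto an open set and has the form \eqref{chart}, with $w$ of slope at most $1/3$.
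\end{proof}

\subsection{Limits of immersed submanifolds}
We use the notion of convergence of \cite{CW2,CM2}, with graphs taken in $\R^K$.

\begin{dfn}\label{convergence}
Immersions $\iota_k:N_k\to M$ converge smoothly locally graphically on an open set $V\subset M$ to a proper immersion $\iota:N\to V$ if every point of $V$ has an open neighborhood $U\subset V$ with these properties, for some integer $I\ge0$ and all large $k$:
\begin{itemize}
\item $\iota^{-1}(U)$ and $\iota_k^{-1}(U)$ have exactly $I$ connected components;
\item the $i$-th components are embedded onto $U\cap\operatorname{graph}X^i$ and $U\cap\operatorname{graph}X^i_k$, where the smooth maps $X^i$ and $X_k^i$ are defined on one closed ball in a tangent plane of the $i$-th limit component;
\item $X^i_k\to X^i$ in $C^\infty$.
\end{itemize}
\end{dfn}

The next statement is the Arzel\`a--Ascoli theorem for immersions, and involves no differential equation. As in \cite{B}, the limit is glued from limits of graphs. We let the limit of the distance functions do the gluing, as one does for Gromov--Hausdorff limits.

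\begin{prop}\label{AA}
Let $\iota_k:N_k\to M$ be immersions of compact $n$-manifolds of uniformly bounded volume, and let $S\subset M$ be finite. Suppose that for each compact $Q\subset M\setminus S$ there are arbitrarily small $r>0$ with the following property: for all $k$, every point of $\iota_k^{-1}(Q)$ has a graph chart of scale $r$, and the corresponding maps $w$ form a bounded family in $C^\infty_{\rm loc}(B_1)$. Then a subsequence converges smoothly locally graphically on $M\setminus S$ to a proper immersion $\iota:N\to M\setminus S$, where $N$ may be empty.
\end{prop}

\begin{proof}
\emph{Charts.} Exhaust $M\setminus S$ by compact sets $Q_j\subset\operatorname{int}Q_{j+1}$. Choose scales $r_j\le1/2$ as in the hypothesis, with $2r_j$ less than the Euclidean distance from $Q_j$ to $S$. Take charts of scale $r_j$ at the points of a maximal $(r_j/2)$-separated subset of $\iota_k^{-1}(Q_j)$. By \eqref{bilip}, the images of $B_{1/8}$ are disjoint and have volume at least $c\,r_j^n$, so the number of charts is bounded independently of $k$. By \eqref{inclusion}, the images of $B_{1/2}$ cover $\iota_k^{-1}(Q_j)$.

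Along a diagonal subsequence, the number of charts at level $j$ is the same for all $k\ge j$. Let $\mathscr D$ be the countable disjoint union of their domains over all levels. The charts combine into maps $\phi_k$ into $N_k$, defined on any given ball of $\mathscr D$ for large $k$. There are compact sets $Z_j\subset\mathscr D$ with
\begin{equation}\label{cover}
\iota_k^{-1}(Q_j)\subset\phi_k(Z_j)\qquad\text{for }k\ge j.
\end{equation}
Along a further subsequence, $F_k=\iota_k\circ\phi_k$ converges in $C^\infty_{\rm loc}$ to a map $F:\mathscr D\to M\setminus S$, which on each ball is again a graph as in \eqref{chart}. By \eqref{bilip} we may also assume that
\[
\delta_k(y,z)=\min\{1,d_{N_k}(\phi_k(y),\phi_k(z))\}
\]
converges locally uniformly on $\mathscr D\times\mathscr D$ to a pseudometric $\delta$.

\emph{The limit.} Let $N$ be the metric space $\mathscr D/\{\delta=0\}$, with projection $\pi:\mathscr D\to N$. Since $\delta(y,z)=0$ implies $F(y)=F(z)$, we can write $F=\iota\circ\pi$. By \eqref{bilip}, $\pi$ is bi-Lipschitz on each ball of $\mathscr D$. The image of each ball is open. Indeed, let $y$ lie in a ball of scale $r$, and let $|y|+s<1$ and $\delta(y,z)<rs$. For large $k$, \eqref{inclusion} gives $y_k\in B_s(y)$ with $\phi_k(z)=\phi_k(y_k)$. So $\pi(z)=\pi(y')$ for a limit point $y'$ of $(y_k)$.

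On each ball $F$ has an affine left inverse, so the transition maps between the balls are smooth. Thus $N$ is a manifold and $\iota$ is an immersion. If $F(y)\in Q_j$, then $\phi_k(y)\in\phi_k(Z_{j+1})$ for large $k$ by \eqref{cover}, and hence $\pi(y)\in\pi(Z_{j+1})$. So $\iota$ is proper.

\emph{Convergence.} Let $q\in M\setminus S$, and let $\pi(y_1),\dots,\pi(y_I)$ be the points of $\iota^{-1}(q)$. Choose closed balls $E_i\subset\mathscr D$ centered at the $y_i$, so small that the sets $\pi(E_i)$ are disjoint, that $|F-q|^2$ has positive definite Hessian on $E_i$, and that $F(E_i)$ is a smooth graph over its tangent plane at $q$. For large $k$ the same three properties hold for $\phi_k$ and $F_k$, with the same planes. We claim that for small $\rho$ and all large $k$, the set $U=M\cap B^K_\rho(q)$ satisfies
\[
\iota_k^{-1}(U)\subset\bigcup_i\phi_k(\operatorname{int}E_i).
\]
Otherwise, along a subsequence, there are points $x_k$ outside this union with $\iota_k(x_k)\to q$. By \eqref{cover} we may assume that $x_k=\phi_k(z_k)$ with $z_k\to z\in\mathscr D$. Then $F(z)=q$, so $\delta_k(z_k,y_i)\to0$ for some $i$. This contradicts \eqref{inclusion}.

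The set $E_i\cap F_k^{-1}(U)$ is convex and contains $y_i$ for large $k$. So the images of these $I$ sets under $\phi_k$ are exactly the components of $\iota_k^{-1}(U)$. By properness, the same description holds for $\iota^{-1}(U)$ when $\rho$ is small. Finally, for small $\rho$ the inverse function theorem turns the smooth convergence $F_k\to F$ on $E_i$ into smooth convergence of the graphing maps over the closed ball of radius $\rho$.
\end{proof}

\section{Estimates for second order equations}\label{linear}
We record the two interior Schauder estimates that we use. For $m=0$ they are \cite[Theorems 8.32 and 6.2]{GT}. The case of general $m$ follows by differentiating the equations.

\begin{prop}\label{schauder}
Let $m\ge0$, $\lambda>0$ and $0<s<t$. Let $a^{ij}$, $u$ and $f$ be smooth on $\overline{B_t}$, with $a^{ij}\xi_i\xi_j\ge\lambda|\xi|^2$ and $\|a^{ij}\|_{C^{m,1/2}(B_t)}\le\lambda^{-1}$. Put
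\[
T=\|u\|_{C^0(B_t)}+\|f\|_{C^{m,1/2}(B_t)}.
\]
There is $C=C(n,m,\lambda,s,t)$ such that:
\begin{itemize}
\item[(a)] if $f=(f^i)$ and $\partial_i(a^{ij}\partial_ju)=\partial_if^i$, then $\|u\|_{C^{m+1,1/2}(B_s)}\le CT$;
\item[(b)] if $a^{ij}\partial_i\partial_ju=f$, then $\|u\|_{C^{m+2,1/2}(B_s)}\le CT$.
\end{itemize}
\end{prop}

\section{Local calculations}\label{local}

\subsection{The Lagrangian angle and higher order estimates}
Suppose that $(TM,J,h)$ has a unitary frame over an open set $U$, and let $\Omega$ be the complex determinant in this frame. It is a complex valued $n$-form on $U$, complex linear in each argument. It need not be closed or parallel. An orthonormal basis of a Lagrangian plane is a unitary basis. So on an oriented, simply connected manifold with a Lagrangian immersion into $U$ there is a smooth real function $\theta$ such that
\[
\Omega(e_1,\dots,e_n)=e^{\sqrt{-1}\,\theta}
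\]
for all oriented orthonormal tangent frames. Let $\bn$ be the Levi-Civita connection of $h$. The following identity is obtained in \cite[Section 3.2]{BOS} from the first variation formula, with another expression for $\beta$. We check it by differentiation.

\begin{lem}\label{angle}
We have $\alpha=d\theta-\beta$, where
\[
\beta(X)=\operatorname{Im}\frac{(\bn_X\Omega)(e_1,\dots,e_n)}{\Omega(e_1,\dots,e_n)}-\sum_jh\big(X,(\bn_{e_j}J)e_j\big).
\]
\end{lem}

\begin{proof}
Let $X$ be a tangent field. At a given point, choose the frame so that
\[
\bn_Xe_j=A(X,e_j)=\sum_lh(A(X,e_j),Je_l)\,Je_l .
\]
When this is put in the $j$-th slot of $\Omega(e_1,\dots,e_n)$, only the term $l=j$ survives. Differentiating the definition of $\theta$ therefore gives
\[
d\theta(X)=\operatorname{Im}\frac{(\bn_X\Omega)(e_1,\dots,e_n)}{\Omega(e_1,\dots,e_n)}+\sum_jh(A(X,e_j),Je_j).
\]
Differentiating $h(X,Je_j)=0$ in the direction $e_j$ gives
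\[
h(A(X,e_j),Je_j)=h(JX,A(e_j,e_j))-h\big(X,(\bn_{e_j}J)e_j\big).
\]
Summing over $j$, we get $d\theta=\alpha+\beta$.
\end{proof}

Note that $\beta$ does not contain $A$. Since $M$ is compact, we can fix finitely many local unitary frames and $r_0\in(0,1]$ such that every metric ball of radius $2r_0$ in $M$ lies in a fixed compact subset of the domain of one of them.

\begin{thm}\label{estimates}
Let $\iota:N\to M$ be an HSL immersion of a compact manifold. Suppose that \eqref{scale} holds for some $x\in N$ and $r\le r_0$. Then in a graph chart of scale $r$ at $x$,
\begin{equation}\label{Cm}
\|w\|_{C^{m+1,1/2}(B_s)}\le C(m,s)\qquad\text{for all }m\ge0\text{ and }s<1 .
\end{equation}
\end{thm}

\begin{proof}
The chart lies in $B^N_{2r}(x)$, so one of the fixed frames defines an angle $\theta$ on $B_1$. We normalize it by $\theta(0)\in[0,2\pi)$. Put $g_{ij}=v_i\cdot v_j$, $g=\det(g_{ij})$ and $b_i=r\beta(v_i)$. The induced metric is $r^2g_{ij}$, and the eigenvalues of $(g_{ij})$ lie in $[1,2]$. By Lemma \ref{angle} the components of $\alpha$ are
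\[
\partial_i\theta-b_i=r\,h(Jv_i,H).
\]
Hence \eqref{scale} and \eqref{hessbound} give
\begin{equation}\label{start}
\|\theta\|_{C^1(B_1)}+\|w\|_{C^2(B_1)}\le C.
\end{equation}
The equation $d^*\alpha=0$ of Lemma \ref{coclosed} reads
\begin{equation}\label{eqtheta}
\partial_i\big(\sqrt g\,g^{ij}\partial_j\theta\big)=\partial_i\big(\sqrt g\,g^{ij}b_j\big).
\end{equation}
The equation $H=J\alpha^\sharp$ reads $rH=g^{ij}(\partial_i\theta-b_i)Jv_j$. So by \eqref{Atilde}, the trace of \eqref{hessian} is
\begin{equation}\label{eqw}
g^{ij}\partial_i\partial_jw=g^{ij}\Big((\partial_i\theta-b_i)\,\Lambda Jv_j+r\Lambda A^M(v_i,v_j)\Big).
\end{equation}

The coefficients $\sqrt g$, $g^{ij}$, $b_i$, $\Lambda Jv_j$ and $r\Lambda A^M(v_i,v_j)$ are fixed smooth functions of $(r,R,\iota\circ\phi,Dw)$, which ranges in a fixed compact set. To see this, extend the ambient tensors smoothly to $\R^K$, and compute $\beta$ in the Gram--Schmidt frame of $v_1,\dots,v_n$. Consequently a $C^{m+1,1/2}$ bound on $w$ gives a $C^{m,1/2}$ bound on all the coefficients.

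We prove \eqref{Cm} by induction on $m$, for all $s<1$ at once. The case $m=0$ follows from \eqref{start}. Assume the case $m$. By \eqref{start} and Proposition \ref{schauder}(a) applied to \eqref{eqtheta}, $\theta$ is bounded in $C^{m+1,1/2}(B_s)$ for each $s<1$. The right side of \eqref{eqw} is then bounded in $C^{m,1/2}(B_s)$ for each $s<1$. Proposition \ref{schauder}(b), applied to each component of $w$, gives the case $m+1$.
\end{proof}

\subsection{Curvature estimates}
The bound on $D^3w$ yields $\epsilon$-regularity by the usual point selection.

\begin{thm}\label{epsreg}
There is $\epsilon_0>0$ with the following property. Let $\iota:N\to M$ be an HSL immersion of a compact manifold, let $x\in N$ and let $0<\rho\le r_0$. If
\[
\int_{B^N_\rho(x)}|\tilde A|^n\,dV<\epsilon_0,
\]
then $|\tilde A(x)|\le1/\rho$.
\end{thm}

\begin{proof}
Suppose $\rho|\tilde A(x)|>1$. Let $z$ maximize $(\rho-d_N(x,\cdot))|\tilde A|$ on the closure of $B_\rho^N(x)$. Put $\sigma=\rho-d_N(x,z)$ and $a=|\tilde A(z)|$. Then $\sigma a>1$, and $|\tilde A|\le2a$ on $B^N_{\sigma/2}(z)\subset B^N_\rho(x)$. So \eqref{scale} holds at $z$ with $r=1/(16a)<\sigma/16$.

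In the chart at $z$ given by Lemma \ref{graph}, $|D^2w(0)|=1/16$ by \eqref{hessbound}, and $|D^3w|\le C$ on $B_{1/2}$ by Theorem \ref{estimates}. Hence $|D^2w|\ge1/32$ on $B_{s_0}$ for a constant $s_0>0$. By \eqref{hessbound} and \eqref{bilip},
\[
32^{-n}|B_{s_0}|\le\int_{B_{s_0}}|D^2w|^n\,dy\le C\int_{B^N_\rho(x)}|\tilde A|^n\,dV<C\epsilon_0 .
\]
This is impossible if $\epsilon_0$ is small.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}
In this section constants may also depend on $C_V$ and $C_A$, and we pass to subsequences without relabeling. For $S\subset M$, let $S_\rho$ be the $\rho$-neighborhood of $S$ in $\R^K$. We first find a finite set $S$ such that
\begin{gather}
\sup_k\ \sup_{\iota_k^{-1}(Q)}|\tilde A_k|<\infty\qquad\text{for every compact }Q\subset M\setminus S,\label{away}\\
\lim_{\rho\to0}\ \sup_k\int_{\iota_k^{-1}(S_\rho)}\big(1+|H_k|\big)\,dV=0.\label{near}
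\end{gather}

\subsection{The set $S$ for $n=1$}
By Lemma \ref{coclosed}, each curve has constant curvature, so $|A_k|\le C_A/\Vol(L_k)$. If the lengths tend to zero along a subsequence, then a further subsequence converges to a point and we are done. Otherwise the curvatures are uniformly bounded, and \eqref{away} and \eqref{near} hold with $S=\emptyset$.

\subsection{The set $S$ for $n\ge2$}
By \eqref{bounds} and \eqref{Atilde}, the measures $\nu_k=(\iota_k)_*(|\tilde A_k|^ndV)$ have bounded mass. We may assume that they converge weakly to a finite measure $\nu$ on $M$. The set
\[
S=\{p\in M:\nu(\{p\})\ge\epsilon_0\}
\]
is finite. Given $q\in M\setminus S$, choose $\rho\le r_0$ so that the closure of $B^K_{2\rho}(q)$ has $\nu$-measure less than $\epsilon_0$. Then $\nu_k(B^K_{2\rho}(q))<\epsilon_0$ for large $k$. Since $\iota_k$ does not increase distances, Theorem \ref{epsreg} gives $|\tilde A_k|\le1/\rho$ on $\iota_k^{-1}(B^K_\rho(q))$ for these $k$. Each of the finitely many other $\tilde A_k$ is bounded. This proves \eqref{away}.

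For \eqref{near} we use a radial test function, as in the proof of the monotonicity formula \cite{Simon}. Let $p\in M$, $\rho>0$ and $u=(|\iota_k-p|^2+\rho^2)^{1/2}$. On $N_k$ we have
\[
u\Delta u+|\nabla u|^2=\tfrac12\Delta u^2=n+(\iota_k-p)\cdot\tilde H_k
\]
and $|\nabla u|\le1$. Thus $\Delta u\ge(n-1)/u-|\tilde H_k|$. Integrating over the compact manifold $N_k$, we get
\[
\frac{n-1}{\sqrt2\,\rho}\,\mu_{L_k}(B^K_\rho(p))\le\int_{N_k}\frac{n-1}{u}\,dV\le\int_{N_k}|\tilde H_k|\,dV\le C.
\]
So $\iota_k^{-1}(B_\rho^K(p))$ has volume at most $C\rho$. By H\"older's inequality, the integral of $|H_k|$ over this set is at most $C\rho^{1-1/n}$. Summing over $p\in S$ proves \eqref{near}.

\subsection{Passing to the limit}
From now on $n\ge1$ is arbitrary. Let $Q\subset M\setminus S$ be compact. Applying \eqref{away} to a compact neighborhood of $Q$, we see that for all small $r$, condition \eqref{scale} holds at every point of every $\iota_k^{-1}(Q)$. Lemma \ref{graph} and Theorem \ref{estimates} then supply the charts required in Proposition \ref{AA}. We obtain a proper immersion $\iota:N\to M\setminus S$, with image $L$, for which (i) holds. It is Lagrangian, being a local $C^1$ limit of Lagrangian immersions.

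By (i) and a partition of unity, the integral over $N_k$ of a continuous function of position, tangent plane and mean curvature converges to its integral over $N$, provided the function vanishes at positions near $S$. Exhausting $M\setminus S$ and using \eqref{bounds}, we find that $\Vol(L)\le C_V$ and $H\in L^n(N)$. So $1+|H|$ is integrable on $N$, and its integral over $\iota^{-1}(S_\rho)$ tends to zero with $\rho$. Together with \eqref{near}, this allows us to remove a cutoff near $S$ and conclude that
\begin{align}
\int_{N_k}\Phi(\iota_k,TN_k)\,dV&\to\int_N\Phi(\iota,TN)\,dV,\label{limPhi}\\
\int_{N_k}h(X,H_k)\,dV&\to\int_Nh(X,H)\,dV\label{limH}
\end{align}
for every continuous function $\Phi$ on the bundle of $n$-planes of $M$ and every smooth vector field $X$ on $M$. Neither is required to vanish near $S$.

Taking $\Phi=1$ gives (ii). Taking $\Phi(p,P)=\operatorname{div}_PX(p)$, we pass to the limit in the first variation formula on $N_k$ and obtain
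\[
\int_N\operatorname{div}_NX\,dV=-\int_Nh(X,H)\,dV=-\int_Mh(X,\vec H)\,d\mu_L .
\]
Here $\vec H$ is the Radon--Nikodym derivative of $\iota_*(H\,dV)$ with respect to $\mu_L=\iota_*dV$, and it lies in $L^n(\mu_L)$ by Jensen's inequality. So $\vec H$ is the generalized mean curvature, in all of $M$, of the Lagrangian integral varifold defined by $\iota$. For $X=J\nabla^Mf$ the left side of \eqref{limH} vanishes by \eqref{HSL}. This shows that $\iota$ is HSL and that \eqref{limitHSL} holds, which proves (iii).

Finally, we may assume that the compact connected sets $L_k$ converge in the Hausdorff distance to a compact set $Y\subset M$, which is then connected. By (i), $Y\setminus S=L$. If $Y$ is a point, the first alternative of the theorem holds. Otherwise $Y$ has no isolated points, so the complement of the finite set $S$ is dense in $Y$. Then $L$ is nonempty and $\overline L=Y$ is connected. This is (iv), and the proof of Theorem \ref{main} is complete.\qed

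\end{document}
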